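\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pv}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\pw}[1]{\widehat{#1^*}}
\newcommand{\FH}{F_{\mathbf H}}
\newcommand{\ow}{\mathsf w}
\newcommand{\rt}{\widetilde{\mathsf w}}
\newcommand{\VV}{\mathsf V}

\begin{document}

\title{\bf Tameness of the pseudovariety of monoids\\ whose regular $\mathcal D$-classes are groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the pseudovariety \pv{DG} of finite monoids whose regular $\mathcal D$-classes are groups is $\kappa$-tame, $\kappa$ being the signature formed by the multiplication and the $(\omega-1)$-power. In particular, \pv{DG}-pointlike sets are computable and separation by \pv{DG}-languages is decidable. We attach to each pseudoword an element of a free profinite group over an auxiliary alphabet, and show that this element and the value over \pv J determine the value over \pv{DG}. This solves the $\kappa$-word problem in polynomial time, gives a finite basis of $\kappa$-identities, and turns equations over \pv{DG} into equations over groups. The reduction works for \pv{DH}, where \pv H is any pseudovariety of groups. In contrast, neither the block groups nor the monoids with commuting idempotents form a $\kappa$-tame pseudovariety.

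\medskip\noindent\textbf{Keywords.} Pseudovariety, finite monoid, tameness, pointlike set, word problem, $\kappa$-term, free group, block group.

\noindent\emph{Mathematics Subject Classification:} 20M05, 20M07, 20M35.
\end{abstract}

\section{Introduction}

Finite monoids, and with them rational languages, are classified by pseudovarieties. For many purposes an algorithm for membership in a pseudovariety \pv V is not enough. To compute semidirect products with \pv V, or to decide whether two rational languages can be separated by a language recognized in \pv V, one needs to solve equations over \pv V under rational constraints. Almeida~\cite{Al99a} called \pv V \emph{hyperdecidable} when this can be done for the systems associated with finite graphs. Almeida and Steinberg~\cite{AS00} isolated a stronger property, \emph{tameness}. For the signature $\kappa$, its two main requirements are that solvable graph systems have solutions in $\kappa$-terms, and that the equality of $\kappa$-terms over \pv V be decidable. The basic examples are the pseudovariety \pv G of finite groups, by a theorem of Ash~\cite{Ash91}, and the pseudovariety \pv J of $\mathcal J$-trivial monoids~\cite{Al90,AZ97,AS00}.

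For a pseudovariety of groups \pv H, let \pv{DH} be the class of finite monoids whose regular $\mathcal D$-classes are groups from \pv H. The pseudovariety \pv{DG} is the natural common generalization of \pv J and \pv G, and it is strictly larger than their join. Its regular pseudowords have long been understood~\cite{AA93,Al95}, and every pseudoword is a finite product of letters and regular pseudowords. The difficulty is that the regular factors are not unique, because group elements can travel from one of them to the next.

Several neighbouring cases are known. Factorizations of this kind were used for joins inside \pv{DS} by Almeida and Weil~\cite{AW94}, and for algorithmic questions on $\pv J\vee\pv G$ in~\cite{AAZ99,St98}. A.~Costa and Escada~\cite{CE19} proved a uniqueness theorem for pseudovarieties closed under bideterministic product, such as $\pv{DH}\cap\pv{ECom}$. Reducibility is known for the larger pseudovarieties \pv{DRH}~\cite{AB15,Bo15} and, for pointlike sets, for $\pv{DO}\cap\overline{\pv H}$~\cite{ACZ17}, under hypotheses on \pv H. Such properties do not in general pass to subpseudovarieties. Kad'ourek's proof that \pv{DG} is local~\cite{Ka08} contains a deep combinatorial study of \pv{DG}, with a different aim. The work closest to ours is that of Almeida, Kufleitner and W\"achter~\cite{AKW24}, who found a normal form for pseudowords over \pv{DAb}, where \pv{Ab} is the class of finite Abelian groups, and solved its $\kappa$-word problem. As far as we know, the $\kappa$-word problem, the computability of pointlike sets and tameness have all remained open for \pv{DG}.

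The present paper settles these three questions. We show that \pv{DG} is $\kappa$-tame, that its $\kappa$-word problem is solvable in polynomial time, and that its $\kappa$-identities are finitely based. More generally, $\kappa$-tameness, complete $\kappa$-tameness and hyperdecidability all pass from \pv H to \pv{DH}. We also show that the result does not extend to the pseudovariety \pv{BG} of block groups, which contains \pv{DG}. In fact, no pseudovariety between \pv{ECom} (commuting idempotents) and \pv{BG} is $\kappa$-reducible.

Our main tool is borrowed from the solution of the $\kappa$-word problem for local groups by J.~C.~Costa, Nogueira and Teixeira~\cite{CNT21}. They rewrite a term as a word over a new alphabet, its \emph{outline}, and take the value of that word in a free group, its \emph{root}. Specially built test semigroups then show that the root is an invariant. We keep their plan and their terminology, but the alphabet and the test monoids have to be different. In~\cite{CNT21} a new letter records how two consecutive infinite powers are joined. Here it records a letter of the original alphabet together with a maximal run of consecutive regular factors containing it. With this choice, the moves of group elements that are valid over \pv{DH} are exactly those that leave the root unchanged. Our roots are defined for all pseudowords, and this is what lets us treat equations.

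Section~\ref{s:prel} fixes notation and recalls the results we quote. Section~\ref{s:prop} describes how group elements move between regular factors. Outlines, roots and test monoids appear in Section~\ref{s:root}. Systems of equations are treated in Section~\ref{s:sys} and block groups in Section~\ref{s:bg}. The main results are collected in Section~\ref{s:main}.

\section{Preliminaries}\label{s:prel}

General references are~\cite{Al95,RS09}. Throughout, \pv H is a pseudovariety of groups.

\subsection{Words, pseudowords and $\kappa$-terms}

Let $A$ be a finite alphabet. The elements of the free profinite monoid $\pw A$ are called \emph{pseudowords}. The \emph{content} $c(u)$ of a pseudoword $u$ is the set of its letters. For $B\subseteq A$, we identify $\pw B$ with the clopen set of pseudowords with content contained in $B$. We write $\pv V\models u=v$, or say that $u=v$ holds over \pv V, if $\varphi(u)=\varphi(v)$ for every continuous homomorphism $\varphi:\pw A\to M\in\pv V$.

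A \emph{$\kappa$-term} is built from the letters and $1$ by multiplication and the power $x^{\omega-1}$. We write $x^\omega$ for $xx^{\omega-1}$. Each $\kappa$-term denotes a pseudoword. The \emph{$\kappa$-word problem} for \pv V asks whether two given $\kappa$-terms, over a given alphabet, are equal over \pv V.

We denote by $\FH(A)$ the free pro-\pv H group on $A$, and by $[u]$ the image of $u$ under the natural surjection $\pw A\to\FH(A)$. For $B,C\subseteq A$ we have
\begin{equation}\label{e:inter}
\FH(B)\cap\FH(C)=\FH(B\cap C),
\end{equation}
since the retraction erasing the letters outside $B$ fixes $\FH(B)$ and maps $\FH(C)$ into $\FH(B\cap C)$. The same holds in the ordinary free group $F(A)$. A $\kappa$-term is evaluated in $F(A)$ by reading $x^{\omega-1}$ as $x^{-1}$. As $F(A)$ is residually finite, two $\kappa$-terms are equal over \pv G if and only if they have the same value in $F(A)$.

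\subsection{Factorizations and shapes}

A word $a_1\cdots a_k$ is a \emph{subword} of $u\in\pw A$ if $u$ lies in the closure of $A^*a_1A^*\cdots a_kA^*$, which is clopen. A pseudoword $\pi\ne1$ is \emph{saturated} if every word over $c(\pi)$ is a subword of $\pi$. These are the nonempty pseudowords that are idempotent over \pv J. If $u\neq1$, then $u^{\omega-1}$ and $u^\omega$ are saturated. If $\pi$ is saturated and $c(x),c(y)\subseteq c(\pi)$, then $x\pi y$ is saturated.

By a \emph{factorization} of $u$ we always mean an equality $u=\pi_1\cdots\pi_n$, with $n\ge0$, in which each $\pi_i$ is a letter or is saturated. In the second case the index $i$ is called \emph{regular}. Put $B_i=c(\pi_i)$. The \emph{shape} of the factorization is the sequence $s=(s_1,\dots,s_n)$, where $s_i$ is the set $B_i$ if $i$ is regular, and the letter $\pi_i$ otherwise.

The factorization and its shape are \emph{reduced} if $B_j\not\subseteq B_i$ whenever $i$ is regular and $j=i\pm1$. When this fails, the two adjacent factors can be merged into one saturated factor. Repeatedly merging the leftmost such pair gives a reduced factorization, and the sequence of merges depends only on the shape.

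\begin{proposition}[Almeida~\cite{Al90}, see {\cite[Sections 8.1, 8.2]{Al95}}]\label{p:J}
Every pseudoword has a reduced factorization. If $\pv J\models u=v$, then all reduced factorizations of $u$ and $v$ have the same shape.
\end{proposition}

For a reduced shape and $1\le i<n$, we put
\[
D_i=\begin{cases}B_i\cap B_{i+1}&\text{if $i$ and $i+1$ are both regular,}\\ \emptyset&\text{otherwise.}\end{cases}
\]
We also put $D_0=D_n=\emptyset$.

\subsection{Systems of equations and tameness}

A \emph{system} is a finite set of equations $U=U'$ between $\kappa$-terms over a finite set $X$ of \emph{unknowns}, together with a \emph{constraint} $C_x\subseteq\pw A$ for each $x\in X$. Each $C_x$ is the closure of a given rational language. Letters may be used as constants, since singletons $\{a\}$ are constraints. A \emph{\pv V-solution} assigns to each $x$ an element of $C_x$ so that all the equations hold over \pv V. In a \emph{graph system}, the unknowns are the vertices and edges of a finite directed graph, and there is one equation $ve=v'$ for each edge $e:v\to v'$.

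The pseudovariety \pv V is \emph{hyperdecidable} if one can decide whether a graph system has a \pv V-solution. It is \emph{$\kappa$-reducible} if every graph system with a \pv V-solution has one given by $\kappa$-terms. It is \emph{$\kappa$-tame} if, in addition, it is recursively enumerable and has a decidable $\kappa$-word problem. The adverb \emph{completely} means that all systems are allowed.

Tame pseudovarieties are hyperdecidable~\cite{AS00}. The equations $x_1=\cdots=x_k$ amount to a graph system, with $k$ parallel edges leaving a vertex constrained to be $1$. For this reason a hyperdecidable pseudovariety has computable pointlike sets, decidable separation and decidable membership~\cite{Al99a,Al99b}.

We quote the following results. The pseudovariety \pv G is $\kappa$-tame~\cite{Ash91,AS00}, but not completely $\kappa$-reducible~\cite{CK99}. The pseudovariety \pv{Ab} is completely $\kappa$-tame~\cite{AD05}. The pseudovarieties $\pv G_p$ of $p$-groups and $\pv G_{\rm nil}$ of nilpotent groups are hyperdecidable, being tame for larger signatures~\cite{Al02,Ali17}.

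\begin{remark}
These notions are often stated for semigroups, with edges not allowed to take the value $1$. The difference does not matter here. Our statements on \pv{DH} imply the semigroup ones, because \pv{DH} is closed under adjoining an identity and being nonempty is a constraint. Over groups we use only general systems and graph systems with unconstrained vertices. In these, an unknown with value $1$ can be erased, or the corresponding edge contracted.
\end{remark}

\subsection{The pseudovarieties \pv{DH}}

The pseudovariety \pv{DG} is defined by $(xy)^\omega=(yx)^\omega$, and it also satisfies $(xy)^\omega=(x^\omega y^\omega)^\omega$; see~\cite[Section 8.1]{Al95}. The pseudovariety \pv{DH} consists of the members of \pv{DG} whose subgroups lie in \pv H. It contains \pv J and \pv H. Thus \pv{DG} satisfies the finite set $\Sigma$ formed by the monoid axioms and
\begin{gather}
1^{\omega-1}=1,\qquad xx^{\omega-1}=x^{\omega-1}x,\qquad x^{\omega-1}x^\omega=x^{\omega-1},\label{e:s1}\\
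(x^{\omega-1})^\omega=x^\omega=(x^\omega)^\omega,\label{e:s2}\\
(xy)^\omega=(yx)^\omega=(x^\omega y^\omega)^\omega.\label{e:s3}
\end{gather}

\section{Some properties of pseudowords over \pv{DH}}\label{s:prop}

\subsection{Saturated pseudowords}

For finite monoids, the results of this subsection go back to Almeida and Azevedo~\cite{AA93,Al95}. We prove them in a form that also applies to formal consequences of $\Sigma$.

\begin{lemma}\label{l:sigma}
Let $M$ be a monoid with a unary operation satisfying $\Sigma$, and let $\varphi$ be an evaluation in $M$ of the $\kappa$-terms over $A$. Let $\emptyset\ne B\subseteq A$ and let $M_B$ be the subalgebra generated by $\varphi(B)$.
\begin{enumerate}
\item[(a)] The element $e_B=\varphi(t)^\omega$ is the same for all terms $t$ of content $B$.
\item[(b)] It is a central idempotent of $M_B$, and $e_BM_B$ is a group. The homomorphism $y\mapsto e_By$ from $M_B$ onto this group turns the $(\omega-1)$-power into inversion.
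\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{e:s1}, each $x^\omega$ is an idempotent commuting with $x$. On the set of all $x^\omega$ define $e\wedge f=(ef)^\omega$. By~\eqref{e:s2} and~\eqref{e:s3}, this operation is idempotent and commutative, and both bracketings of $e\wedge f\wedge g$ equal $(efg)^\omega$. Moreover, $(xy)^\omega=x^\omega\wedge y^\omega$ and $(x^{\omega-1})^\omega=x^\omega$. By induction, $\varphi(t)^\omega$ is the meet of the $\varphi(a)^\omega$ with $a\in c(t)$. This gives (a).

Let $e=e_B$ and $y\in M_B$. By (a), $(ey)^\omega=e=(ye)^\omega$. So $e$ commutes with $ey$ and with $ye$, that is, $ey=eye=ye$. Hence $eM_B$ is a monoid with identity $e$. In it, $ey$ has the right inverse $e(ey)^{\omega-1}$, so $eM_B$ is a group. Finally, $(ey)(ey^{\omega-1})=ey^\omega$ is idempotent, and therefore equals $e$.
\end{proof}

\begin{lemma}\label{l:split}
Let $\pi$ be saturated with content $B$, and let $\delta:\pw A\to N$ be a continuous homomorphism into a finite monoid. Then $\pi=\mu\nu$, with $\mu,\nu\in\pw B$, in such a way that $\delta(\mu t)=\delta(\mu)$ for some word $t$ of content $B$.
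\end{lemma}

\begin{proof}
The pseudoword $\pi$ is the limit of a sequence of words, each a product of $|N|$ words of content $B$. Two of the $|N|+1$ partial products have the same image. So the $k$th word can be written $\mu_k\nu_k$, with $\delta(\mu_kt_k)=\delta(\mu_k)$ for a word $t_k$ of content $B$. Pass to a subsequence along which $\delta(t_k)$ is constant and $\mu_k$ and $\nu_k$ converge.
\end{proof}

A \emph{saturated term} is a $\kappa$-term $x\,t^{\omega-1}y$ with $c(x),c(y)\subseteq c(t)\ne\emptyset$.

\begin{lemma}\label{l:sat}
\begin{enumerate}
\item[(a)] If $\pi$ and $\rho$ are saturated pseudowords with the same content and $[\pi]=[\rho]$, then $\pv{DH}\models\pi=\rho$.
\item[(b)] If $\pi$ and $\rho$ are saturated terms with the same content and the same value in $F(A)$, then $\Sigma\vdash\pi=\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the common content.

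(a) Let $\varphi:\pw A\to M\in\pv{DH}$. Lemmas~\ref{l:split} and~\ref{l:sigma} give $\varphi(\pi)=\varphi(\mu t^\omega\nu)=e_B\varphi(\pi)$, and likewise $\varphi(\rho)=e_B\varphi(\rho)$. The map $y\mapsto e_B\varphi(y)$ is a continuous homomorphism from $\pw B$ into a group of \pv H. It therefore agrees on $\pi$ and $\rho$.

(b) Work in the free algebra on $A$ defined by $\Sigma$. If $c(t)=B$, then $t^{\omega-1}=t^{\omega-1}e_B$. Hence $\pi=e_B\pi$ and $\rho=e_B\rho$. By Lemma~\ref{l:sigma}(b), for a term $y$ over $B$ the element $e_By$ depends only on the value of $y$ in $F(B)$.
\end{proof}

\subsection{Moving group elements between factors}

\begin{proposition}\label{p:move}
Let $u=\pi_1\cdots\pi_n$ and $v=\rho_1\cdots\rho_n$ be reduced factorizations of the same shape. Suppose that
\begin{equation}\label{e:h}
h_i:=[\pi_1\cdots\pi_i]^{-1}[\rho_1\cdots\rho_i]\ \text{ belongs to }\FH(D_i)\qquad(0\le i\le n).
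\end{equation}
Then $\pv{DH}\models u=v$.
\end{proposition}

\begin{proof}
Choose $y_i,z_i\in\pw{D_i}$ with $[y_i]=h_i$ and $[z_i]=h_i^{-1}$. Note that $y_i=z_i=1$ when $D_i=\emptyset$. We claim that, over \pv{DH},
\[
\rho_i=z_{i-1}\pi_iy_i\qquad\text{and}\qquad\pi_iy_iz_i=\pi_i\qquad(1\le i\le n).
\]
If $i$ is not regular, this is trivial, as $\rho_i=\pi_i$ and $D_{i-1}=D_i=\emptyset$. If $i$ is regular, all four sides are saturated with content $B_i$, and both equalities hold in $\FH(A)$. So Lemma~\ref{l:sat}(a) applies. Since $z_0=z_n=1$, we obtain over \pv{DH}
\[
v=\prod_{i=1}^nz_{i-1}\pi_iy_i=\prod_{i=1}^n\pi_iy_iz_i=u.\qedhere
\]
\end{proof}

\section{Characterizing pseudowords with group elements}\label{s:root}

The goal of this section is the converse of Proposition~\ref{p:move}. We first gather the conditions~\eqref{e:h} into a single equality in a free pro-\pv H group, and then detect that equality in finite monoids.

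\subsection{Outlines and roots}

Fix a reduced shape $s=(s_1,\dots,s_n)$. On the pairs $(a,i)$ with $a\in B_i$, consider the equivalence generated by $(a,i)\sim(a,i+1)$ for $a\in D_i$. Its classes are called \emph{variables}, and they form a finite alphabet $\VV$. Thus a variable consists of a letter and an interval of indices. Let $\lambda_i:\pw{B_i}\to\pw\VV$ be the continuous homomorphism sending each $a\in B_i$ to the class of $(a,i)$.

The \emph{outline} of a factorization $u=\pi_1\cdots\pi_n$ of shape $s$ is the pseudoword
\[
\ow(u)=\lambda_1(\pi_1)\cdots\lambda_n(\pi_n)\in\pw\VV.
\]
Its \emph{root} $\rt(u)$ is the image of $\ow(u)$ in $\FH(\VV)$. By Theorem~\ref{t:crit} below, the root does not depend on the chosen reduced factorization of $u$.

\begin{example}
Take $\pv H=\pv G$ and $s=(\{a,b\},\{b,c\},\{a,c\})$. The variables are $a_1$, $b_{12}$, $c_{23}$ and $a_3$, where the subscripts list the indices. The terms
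\[
(ab)^\omega ab\cdot(bc)^\omega\cdot(ca)^\omega\qquad\text{and}\qquad(ab)^\omega a\cdot(bc)^\omega b\cdot(ca)^\omega
\]
both have root $a_1b_{12}$, and they are equal over \pv{DG}. The terms
\[
(ab)^\omega a\cdot(bc)^\omega\cdot(ca)^\omega\qquad\text{and}\qquad(ab)^\omega\cdot(bc)^\omega\cdot(ca)^\omega a
\]
have roots $a_1$ and $a_3$. They are equal over \pv J and over \pv G, but not over \pv{DG}.
\end{example}

\begin{lemma}\label{l:roots}
If two reduced factorizations $u=\pi_1\cdots\pi_n$ and $v=\rho_1\cdots\rho_n$ have the same shape and the same root, then they satisfy~\eqref{e:h}.
\end{lemma}

\begin{proof}
Fix $i\ge1$. In $\FH(\VV)$ write $\rt(u)=PP'$ and $\rt(v)=RR'$, where $P$ and $R$ come from the first $i$ factors. Let $\VV'=\bigcup_{j\le i}\lambda_j(B_j)$ and $\VV''=\bigcup_{j>i}\lambda_j(B_j)$. The indices of a variable form an interval, so $\VV'\cap\VV''=\lambda_i(D_i)$. By~\eqref{e:inter},
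\[
P^{-1}R=P'R'^{-1}\in\FH(\VV')\cap\FH(\VV'')=\FH(\lambda_i(D_i)).
\]
Now apply the homomorphism $\FH(\VV)\to\FH(A)$ that sends each variable to its letter.
\end{proof}

\subsection{Test monoids}

Assume that $n\ge1$. Fix a group $G\in\pv H$ and a continuous homomorphism $\psi:\pw\VV\to G$. Let $b_i$ be a word in which each letter of $B_i$ occurs once and no other letter occurs. Put
\[
L_i=B_i^*,\quad p_i=b_i^3\quad\text{if $i$ is regular};\qquad L_i=\{1,b_i\},\quad p_i=b_i\quad\text{otherwise}.
\]
Every product of languages $L_i$ is closed under taking subwords. Let $p=p_1\cdots p_n$, and let $K$ be the set of words of $L_1\cdots L_n$ that have $p$ as a subword. A \emph{splitting} of $w\in K$ is an equality $w=w_1\cdots w_n$ with $w_i\in L_i$ for all $i$.

\begin{lemma}\label{l:rigid}
Let $w\in K$. In every splitting of $w$ we have $c(w_i)=B_i$ for all $i$. Moreover, the word $\lambda_1(w_1)\cdots\lambda_n(w_n)$ does not depend on the splitting.
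\end{lemma}

\begin{proof}
We first show by induction on $i$ that
\begin{equation}\label{e:greedy}
p_1\cdots p_{i-1}b_i\notin L_1\cdots L_{i-1}.
\end{equation}
For $i=1$ this says that $b_1\neq1$. Let $i>1$, and suppose that $p_1\cdots p_{i-1}b_i=z_1\cdots z_{i-1}$ with $z_j\in L_j$. By the induction hypothesis, $p_1\cdots p_{i-1}$ is not a prefix of $z_1\cdots z_{i-2}$. So $z_{i-1}$ contains the last letter of $p_{i-1}$ followed by $b_i$. Then $|z_{i-1}|\ge2$, the index $i-1$ is regular, and $B_i\subseteq B_{i-1}$. This is impossible in a reduced shape.

Fix an occurrence of $p$ as a subword of $w$. Let $m_i$ be the set of positions occupied by the middle copy of $b_i$ in $p_i$ if $i$ is regular, and by the letter $p_i$ otherwise. Take any splitting of $w$. By~\eqref{e:greedy}, the first copy of $b_i$ in $p_i$ does not end within $w_1\cdots w_{i-1}$. By symmetry, the last copy does not begin within $w_{i+1}\cdots w_n$. Hence $m_i$ lies within $w_i$. This gives $c(w_i)=B_i$. It also shows that, if $i$ is not regular, $w_i$ occupies exactly the position $m_i$.

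It follows that a position can change factor from one splitting to another only if it lies strictly between $m_i$ and $m_{i+1}$, for some $i$, and passes between $w_i$ and $w_{i+1}$. In that case $i$ and $i+1$ are regular and the letter at that position belongs to $D_i$. On $D_i$ the maps $\lambda_i$ and $\lambda_{i+1}$ agree.
\end{proof}

We may therefore define $f:K\to G$ by $f(w)=\psi(\lambda_1(w_1)\cdots\lambda_n(w_n))$. Each language $f^{-1}(g)$ is rational. Indeed, it consists of the words having $p$ as a subword in
\[
\bigcup_{g_1\cdots g_n=g}\ \prod_{i=1}^n\{z\in L_i:\psi\lambda_i(z)=g_i\}.
\]
Let $\equiv$ be the intersection of the syntactic congruences of the languages $f^{-1}(g)$, for $g\in G$. The finite monoid $M_{s,\psi}=A^*/{\equiv}$ is our \emph{test monoid}. We denote by $\eta:\pw A\to M_{s,\psi}$ the natural continuous homomorphism.

Let $r=2|p|$, so that $r\ge2n$. Call a nonempty word $z$ \emph{long} if it is a product of $r$ words of content $c(z)$. Let $\gamma:A^*\to G^m$ be the homomorphism whose components are all the homomorphisms $A^*\to G$.

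\begin{lemma}\label{l:long}
If $z$ and $z'$ are long words with the same content and $\gamma(z)=\gamma(z')$, then $z\equiv z'$.
\end{lemma}

\begin{proof}
Let $B=c(z)$ and suppose that $w=xzy\in K$. By symmetry, it is enough to show that $xz'y\in K$ and $f(xz'y)=f(w)$.

Take a splitting of $w$. The word $z$ is a product of $n$ words of content $B$ and length at least $2$. The splitting has only $n-1$ cuts, so one of these words lies within a single $w_i$. Then $i$ is regular and $B\subseteq B_i$. For $j=i\pm1$ we have $c(w_j)=B_j\not\subseteq B_i$, by Lemma~\ref{l:rigid}. So $z$ contains neither $w_{i-1}$ nor $w_{i+1}$ entirely. Transfer to $w_i$ the suffix of $w_{i-1}$ and the prefix of $w_{i+1}$ that are covered by $z$. This gives a splitting in which $z$ lies within $w_i$.

Replacing $z$ by $z'$ in this $w_i$, we see that $xz'y\in L_1\cdots L_n$. The part of an occurrence of $p$ that falls within $z$ is a word over $B$ of length at most $r$, so it is a subword of $z'$. Hence $xz'y\in K$. Finally, $\psi\lambda_i$ is the restriction to $B_i^*$ of a component of $\gamma$. So $\psi\lambda_i(z)=\psi\lambda_i(z')$ and $f(xz'y)=f(w)$.
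\end{proof}

\begin{proposition}\label{p:test}
The monoid $M_{s,\psi}$ belongs to \pv{DH}.
\end{proposition}

\begin{proof}
Choose $k\ge r$ such that all $k$th powers in $M_{s,\psi}$ and in $G$ are idempotent. For words $x$ and $y$, not both empty, the words $(xy)^k$ and $(yx)^k$ are long, have the same content, and are sent to $1$ by $\gamma$. By Lemma~\ref{l:long}, $M_{s,\psi}$ satisfies $(xy)^\omega=(yx)^\omega$. So it lies in \pv{DG}.

Let $H$ be a nontrivial subgroup of $M_{s,\psi}$, and let $T_0$ be the semigroup of words with image in $H$. Take $z\in T_0$ with maximal content $B$. Then $B\neq\emptyset$ and, as $T_0$ is closed under products, $T_0\subseteq B^*$. The long words of content $B$ in $T_0$ form a semigroup $T$. For $t\in T_0$ we have $z^kt\in T$ and $\eta(z^kt)=\eta(t)$, so $\eta(T)=H$. By Lemma~\ref{l:long}, the restriction of $\eta$ to $T$ factors through $\gamma$. Thus $H$ is a homomorphic image of $\gamma(T)$, which is a subgroup of $G^m$. Hence $H\in\pv H$.
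\end{proof}

\subsection{A criterion for the equality of two pseudowords over \pv{DH}}

\begin{theorem}\label{t:crit}
Let $u=\pi_1\cdots\pi_n$ and $v=\rho_1\cdots\rho_{n'}$ be reduced factorizations. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\pv{DH}\models u=v$;
\item[(b)] the factorizations have the same shape and the same root;
\item[(c)] the factorizations have the same shape and satisfy~\eqref{e:h}.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{l:roots} gives (b)$\Rightarrow$(c), and Proposition~\ref{p:move} gives (c)$\Rightarrow$(a).

Assume (a). Since $\pv J\subseteq\pv{DH}$, the factorizations have a common shape $s$, by Proposition~\ref{p:J}. We may suppose that $n\geq1$. Let $\psi:\pw\VV\to G\in\pv H$ be a continuous homomorphism, and form $M_{s,\psi}$. For each regular $i$, choose a word $w_i\in B_i^*$ so close to $\pi_i$ that it has $p_i$ as a subword and the same images as $\pi_i$ under $\eta$ and $\psi\lambda_i$. For the other indices let $w_i=\pi_i$. Then $w=w_1\cdots w_n$ satisfies
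\[
w\in K,\qquad\eta(w)=\eta(u),\qquad f(w)=\psi(\ow(u)).
\]
Choose $w'$ for $v$ in the same way. By Proposition~\ref{p:test}, $\eta(u)=\eta(v)$. So $w\equiv w'$, and therefore $f(w)=f(w')$. Thus $\psi(\ow(u))=\psi(\ow(v))$ for every $\psi$, which means that $\rt(u)=\rt(v)$.
\end{proof}

\section{Reduction of systems of equations to groups}\label{s:sys}

Fix a system $\mathcal S$ with set of unknowns $X$. Fix also a continuous homomorphism $\delta:\pw A\to N$, with $N$ finite, that recognizes all the constraints $C_x$.

\subsection{Schemes}

An \emph{item} is either a letter or an expression $y\,t^\omega z$, where $t$ is a nonempty word and $y$ and $z$ are new unknowns. These two unknowns come with elements $n_y,n_z\in N$ and with the constraints
\[
y\in\pw{c(t)}\cap\delta^{-1}(n_y),\qquad z\in\pw{c(t)}\cap\delta^{-1}(n_z).
\]
A \emph{scheme} assigns to each $x\in X$ a finite, possibly empty, product of items $\bar x$, subject to two requirements:
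\begin{itemize}
\item each new unknown occurs only once in the whole scheme;
\item the value of $\bar x$ in $N$, computed from $\delta$ and the elements $n_y$, $n_z$, lies in $\delta(C_x)$.
\end{itemize}

Let $\zeta$ be an assignment of the new unknowns that respects their constraints. Evaluating each $\bar x$ gives an assignment $\bar\zeta$ of $X$ that respects the constraints of $\mathcal S$. If $\zeta$ is given by $\kappa$-terms, then so is $\bar\zeta$. Note that an item $y\,t^\omega z$ always evaluates to a saturated pseudoword of content $c(t)$.

\begin{lemma}\label{l:scheme}
If $\mathcal S$ has a \pv{DH}-solution, then it has one of the form $\bar\zeta$, for some scheme.
\end{lemma}

\begin{proof}
Take a \pv{DH}-solution and a factorization of each of its values. For each saturated factor $\pi$, take $\mu$, $\nu$ and $t$ as in Lemma~\ref{l:split}. Introduce an item $y\,t^\omega z$ with $n_y=\delta(\mu)$ and $n_z=\delta(\nu)$, and put $\zeta(y)=\mu$ and $\zeta(z)=\nu$. Then $\delta(\mu t^\omega\nu)=\delta(\pi)$, so we have defined a scheme. By Lemma~\ref{l:sat}(a), $\mu t^\omega\nu=\pi$ holds over \pv{DH}. So $\bar\zeta$ agrees over \pv{DH} with the given solution.
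\end{proof}

\subsection{The derived system}

Fix a scheme, and substitute $\bar x$ for $x$ in an equation $U=U'$ of $\mathcal S$. Delete the subterms that contain no item. Each side is now a product of items and of powers $T^{\omega-1}$, where $T$ is a term in the items. Under any $\zeta$, this product evaluates to a factorization whose shape does not depend on $\zeta$. Hence the merges that make it reduced, and the resulting reduced shape, do not depend on $\zeta$ either, and they can be computed.

Call the scheme \emph{admissible} if, for every equation of $\mathcal S$, the two sides have the same reduced shape. In that case, consider an equation whose common shape has length $n$. For $1\le i\le n$, let $P_i$ and $P_i'$ be the products of the first $i$ merged factors of its two sides. These are $\kappa$-terms in the letters and the new unknowns. Introduce a further unknown $d_i$, with constraint $\pw{D_i}$, and the equation
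\begin{equation}\label{e:derived}
P_i\,d_i=P_i'.
\end{equation}
Doing this for all equations of $\mathcal S$ gives the \emph{derived system} $\mathcal S'$ of the scheme.

\begin{proposition}\label{p:derived}
The assignment $\bar\zeta$ is a \pv{DH}-solution of $\mathcal S$ if and only if the scheme is admissible and $\zeta$ extends to an \pv H-solution of $\mathcal S'$.
\end{proposition}

\begin{proof}
The image of $\pw{D_i}$ in $\FH(A)$ is $\FH(D_i)$. So~\eqref{e:derived} can be solved for $d_i$ over \pv H exactly when $[\zeta(P_i)]^{-1}[\zeta(P_i')]\in\FH(D_i)$. The statement is now the equivalence (a)$\Leftrightarrow$(c) of Theorem~\ref{t:crit}.
\end{proof}

Since \pv G is not completely $\kappa$-reducible, it is essential that this construction does not lead outside graph systems.

\begin{proposition}\label{p:graph}
Let $\mathcal S$ be the system of a graph $\Gamma$, and let $\mathcal S'$ be the derived system of an admissible scheme. One can construct a graph system $\mathcal S''$, with unconstrained vertices and with the unknowns of $\mathcal S'$ among its edges, whose \pv H-solutions restrict to exactly the \pv H-solutions of $\mathcal S'$.
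\end{proposition}

\begin{proof}
The factors $t^\omega$ equal $1$ over \pv H, so we omit them. Each $\bar x$ is then a sequence of letters and new unknowns. To \emph{spell} $\bar x$ from a vertex means to attach there a directed path, with fresh vertices, that has one edge for each member of this sequence. The edge of a new unknown is that unknown, with its constraint. The edge of a letter $a$ has the constraint $\{a\}$.

Start with a vertex $o$. For each vertex $v$ of $\Gamma$, spell $\bar v$ from $o$. For each edge $e:v\to v'$ of $\Gamma$, spell $\bar e$ from the end of the path of $\bar v$. The result is a tree rooted at $o$, in which each new unknown is exactly one edge.

For the equation $ve=v'$, the term $P_i$ is an initial segment of $\bar v\bar e$, and $P_i'$ is an initial segment of $\bar v'$. So they label the paths in the tree from $o$ to two vertices $q_i$ and $q_i'$. Add $d_i$ as an edge $q_i\to q_i'$. Doing this for all $e$ and all $i$ defines $\mathcal S''$.

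In an \pv H-solution of $\mathcal S''$, the equations of the tree edges give $[q_i]=[o][P_i]$ and $[q_i']=[o][P_i']$. The equation of the edge $d_i$ then gives~\eqref{e:derived}. Conversely, an \pv H-solution of $\mathcal S'$ extends to $\mathcal S''$ by assigning to each vertex the value of the tree path from $o$ to it.
\end{proof}

\section{An obstruction for block groups}\label{s:bg}

The pseudovariety \pv{BG} of block groups is defined by $(x^\omega y^\omega)^\omega=(y^\omega x^\omega)^\omega$. It contains \pv{DG} and the pseudovariety \pv{ECom} of monoids with commuting idempotents. It is known that $\pv{BG}=\pv J*\pv G$ and that \pv{ECom} is generated by the finite inverse monoids; see~\cite{RS09}. We show that, unlike \pv{DG}, these two pseudovarieties do not inherit $\kappa$-reducibility from \pv G. For failures of reducibility with respect to other signatures, see~\cite{AK16}.

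\begin{proposition}\label{p:bg}
Let $A=\{a,b,c\}$, $K_1=\{a,ca,bca\}^+$ and $K_2=\{b,cb,acb\}^+$. The equation $x=y$, with constraints $\overline{K_1}$ and $\overline{K_2}$, has a \pv{BG}-solution, but it has no \pv{ECom}-solution given by $\kappa$-terms.
\end{proposition}

\begin{proof}
We prove the two assertions separately.

\begin{claim}
If $\varphi:A^*\to M\in\pv{BG}$ is onto, then $\varphi(K_1)\cap\varphi(K_2)\neq\emptyset$.
\end{claim}

We identify words with their images in $M$. First recall a standard cancellation property:
\begin{equation}\label{e:cancel}
m\mathrel{\mathcal R}m'\mathrel{\mathcal R}ms\ \text{ and }\ ms=m's\quad\Longrightarrow\quad m=m'.
\end{equation}
To see it, take $s_1$ and $s_2$ with $mss_1=m$ and $mss_2=m'$. Put $e=(ss_1)^\omega$ and $e'=(ss_2)^\omega$. Then $me=m'e=m$ and $me'=m'e'=m'$. So $m'=m(ee')^\omega=m(e'e)^\omega=m$.

Let $O$ be a minimal right ideal of the semigroup $\varphi(K_1)$. It lies in one $\mathcal R$-class of $M$. By~\eqref{e:cancel}, right multiplication by $a$ permutes $O$, and so does right multiplication by $ca$. Let $m\in O$. Then $mca\in O$, so $mc\mathrel{\mathcal R}m$ and $(mc)a=m'a$ for some $m'\in O$. By~\eqref{e:cancel}, $mc=m'\in O$. In the same way, $(mb)ca\in O=Oca$ gives $mb\in O$.

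Thus $O$ is a right ideal of $M$, and it meets the minimal ideal $I$ of $M$. So $\varphi(K_1)$ contains an idempotent of $I$. Exchanging $a$ and $b$, so does $\varphi(K_2)$. The minimal ideal of a block group has only one idempotent, and the claim follows. By compactness, the equation has a \pv{BG}-solution.

\begin{claim}
There are no $\kappa$-terms $\alpha\in\overline{K_1}$ and $\beta\in\overline{K_2}$ with $\pv{ECom}\models\alpha=\beta$.
\end{claim}

Suppose that there are. Let $G=\mathbb Z_2\wr\mathbb Z_k$. This group is $2$-generated, has order $k2^k$, and has exponent dividing $2k$. Let $\theta:\pw A\to G$ send $a$ and $b$ to generators of $G$, and $c$ to $1$.

The pairs $(E,g)$ with $E\subseteq G\times A$ and $g\in G$ form a finite monoid under $(E,g)(E',g')=(E\cup gE',gg')$. Its idempotents are the pairs $(E,1)$, and they commute. Sending each letter $\ell$ to $(\{(1,\ell)\},\theta(\ell))$ defines a continuous homomorphism $u\mapsto(E(u),\theta(u))$. For a word $u$, the set $E(u)$ consists of the edges of the path that reads $u$ from $1$ in the Cayley graph of $G$. By assumption, $E(\alpha)=E(\beta)$. This set $E$ is the edge set of a word of $K_1$, and also of a word of $K_2$.

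In a word of $K_1$, every $b$ is followed by $c$ and every $c$ by $a$. In a word of $K_2$, every $a$ is followed by $c$ and every $c$ by $b$. Hence the set $\{g:(g,c)\in E\}$ is nonempty and closed under right multiplication by $\theta(ca)$ and $\theta(cb)$. It is therefore all of $G$, and $|E|\ge k2^k$.

On the other hand, $|E(uv)|\le|E(u)|+|E(v)|$. Also, $E(u^{\omega-1})$ is a union of translates $\theta(u)^jE(u)$, of which there are at most $2k$. So, if $\alpha$ has $l$ occurrences of letters and at most $d$ nested powers, then $|E|\le l(2k)^d$. For large $k$ this is a contradiction.
\end{proof}

\section{Main results}\label{s:main}

We begin with the word problem. For $\pv H=\pv{Ab}$, decidability is due to Almeida, Kufleitner and W\"achter~\cite{AKW24}.

\begin{theorem}\label{t:wp}
The $\kappa$-word problem for \pv{DH} reduces in polynomial time to that for \pv H. The $\kappa$-word problem for \pv{DG} is solvable in polynomial time.
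\end{theorem}

\begin{proof}
After its subterms of empty content are deleted, a $\kappa$-term is a product of letters and of powers $t^{\omega-1}$ with $c(t)\neq\emptyset$. This is a factorization. Merging gives, in polynomial time, a reduced factorization whose regular factors are saturated terms. Its outline is a $\kappa$-term over $\VV$, obtained by renaming occurrences of letters. By Theorem~\ref{t:crit}, two terms are equal over \pv{DH} if and only if their shapes coincide and their outlines are equal over \pv H.

For $\pv H=\pv G$, read each $(\omega-1)$-power in an outline as an inverse. This gives a group word that is no longer than the term. It remains to compare the two freely reduced words.
\end{proof}

\begin{theorem}\label{t:basis}
The finite set $\Sigma$ is a basis for the $\kappa$-identities of \pv{DG}.
\end{theorem}

\begin{proof}
We know that \pv{DG} satisfies $\Sigma$. Suppose that $\pv{DG}\models\alpha=\beta$. The reduced factorizations in the previous proof are obtained using only the monoid axioms and $1^{\omega-1}=1$. By Theorem~\ref{t:crit}, they have the same shape, and their outlines have the same value in $F(\VV)$.

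The proof of Lemma~\ref{l:roots}, carried out in ordinary free groups, shows that $h_i\in F(D_i)$ for all $i$. So, in the proof of Proposition~\ref{p:move}, we may take $y_i$ and $z_i$ to be $\kappa$-terms over $D_i$ representing $h_i$ and $h_i^{-1}$. With Lemma~\ref{l:sat}(b) in place of Lemma~\ref{l:sat}(a), that proof is a derivation of $\alpha=\beta$ from $\Sigma$.
\end{proof}

\begin{theorem}\label{t:transfer}
Let \pv H be a pseudovariety of groups.
\begin{enumerate}
\item[(a)] If \pv H is $\kappa$-reducible, then so is \pv{DH}.
\item[(b)] \pv{DH} is completely $\kappa$-reducible if and only if \pv H is.
\item[(c)] If \pv H is $\kappa$-tame, or completely $\kappa$-tame, then so is \pv{DH}.
\item[(d)] If \pv H is hyperdecidable, then so is \pv{DH}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\mathcal S$ be a graph system with a \pv{DH}-solution. By Lemma~\ref{l:scheme} and Proposition~\ref{p:derived}, some admissible scheme has a derived system $\mathcal S'$ with an \pv H-solution. By Proposition~\ref{p:graph} and the $\kappa$-reducibility of \pv H, the system $\mathcal S'$ has an \pv H-solution in $\kappa$-terms. Let $\zeta$ be its restriction to the unknowns of the scheme. By Proposition~\ref{p:derived}, $\bar\zeta$ is a \pv{DH}-solution of $\mathcal S$, and it is given by $\kappa$-terms.

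(b) If \pv H is completely $\kappa$-reducible, argue as in (a), without Proposition~\ref{p:graph}. For the converse, let $t$ be a word of content $A$. By Lemma~\ref{l:sat}(a), the \pv H-solutions of a system of equations $U=U'$ are exactly the \pv{DH}-solutions of the system of equations $t^\omega U=t^\omega U'$.

(c) If \pv H is recursively enumerable, then so is \pv{DH}. Now use (a), (b) and Theorem~\ref{t:wp}.

(d) Given a graph system $\mathcal S$, we run two searches in parallel. The first enumerates the admissible schemes and tests whether the graph system $\mathcal S''$ has an \pv H-solution. By Lemma~\ref{l:scheme} and Propositions~\ref{p:derived} and~\ref{p:graph}, it succeeds exactly when $\mathcal S$ has a \pv{DH}-solution.

The second enumerates the homomorphisms $\varphi:A^*\to M$ with $M\in\pv{DH}$, which is possible because \pv H has decidable membership. For each of them it checks, by a finite computation in $M\times N$, whether some assignment respecting the constraints satisfies the equations under $\varphi$. It stops if there is none. By compactness, it stops exactly when $\mathcal S$ has no \pv{DH}-solution.
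\end{proof}

Combining Theorem~\ref{t:transfer} with the results on groups quoted in Section~\ref{s:prel}, we reach our principal conclusion.

\begin{theorem}\label{t:main}
The pseudovariety \pv{DG} is $\kappa$-tame. Consequently it is hyperdecidable, its pointlike sets are computable, and one can decide whether two rational languages are separated by a language recognized in \pv{DG}.
\end{theorem}

\begin{corollary}
The pseudovariety \pv{DAb} is completely $\kappa$-tame, whereas \pv{DG} is not. The pseudovarieties $\pv{DG}_p$, for $p$ prime, and $\pv{DG}_{\rm nil}$ are hyperdecidable.
\end{corollary}

The last result shows that Theorem~\ref{t:main} fails for block groups.

\begin{theorem}
No pseudovariety \pv V with $\pv{ECom}\subseteq\pv V\subseteq\pv{BG}$ is $\kappa$-reducible. In particular, \pv{ECom} and \pv{BG} are not $\kappa$-tame.
\end{theorem}

\begin{proof}
The equation of Proposition~\ref{p:bg} amounts to a graph system. Its \pv{BG}-solution is a \pv V-solution, and a \pv V-solution in $\kappa$-terms would be an \pv{ECom}-solution in $\kappa$-terms.
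\end{proof}

We have not determined whether \pv{ECom} and \pv{BG} are tame for some larger signature.

\end{document}
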